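# The quaternionic Bedford–Taylor theorem by monotone extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan and Wang proved that mixed quaternionic Monge–Ampère currents of locally bounded plurisubharmonic functions are continuous along decreasing sequences. We give a short self-contained proof. On a ball, the Monge–Ampère integral of smooth functions is a difference of two increasing functionals, and each of these extends continuously to decreasing limits. This constructs the currents and proves their convergence at the same time. We then derive the quaternionic Lelong–Jensen formula from a telescoping identity.

## 1. Introduction

### Setting

We use the definitions of [WW]. Write the coordinates of $\mathbb H^n$ as $q_l=x_{4l}+x_{4l+1}\mathbf i+x_{4l+2}\mathbf j+x_{4l+3}\mathbf k$, $0\le l<n$, and put

$$
\begin{pmatrix}\nabla_{2l,0}&\nabla_{2l,1}\\ \nabla_{2l+1,0}&\nabla_{2l+1,1}\end{pmatrix}
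=\begin{pmatrix}\partial_{4l}+\mathbf i\partial_{4l+1}&-\partial_{4l+2}-\mathbf i\partial_{4l+3}\\ \partial_{4l+2}-\mathbf i\partial_{4l+3}&\partial_{4l}-\mathbf i\partial_{4l+1}\end{pmatrix}.
$$

A *$p$-form* on an open set $\Omega\subset\mathbb H^n$ is a function with values in $\wedge^p\mathbb C^{2n}$. A *test form* is a smooth compactly supported form, and a *current* is a form with distribution coefficients. Fix a basis $\omega^0,\dots,\omega^{2n-1}$ of $\mathbb C^{2n}$. We identify a form or current of degree $2n$ with its coefficient with respect to $\mathrm{vol}=\omega^0\wedge\dots\wedge\omega^{2n-1}$. A current $R$ then acts on test forms by $\psi\mapsto\int R\wedge\psi$. Set

$$
d_\alpha R=\sum_j\omega^j\wedge\nabla_{j\alpha}R\quad(\alpha=0,1),\qquad \Delta=d_0d_1 .
$$

The current $R$ is *closed* if $d_0R=d_1R=0$.

The map

$$
\tau(x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k)=\begin{pmatrix}x_0-\mathbf ix_1&-x_2+\mathbf ix_3\\ x_2+\mathbf ix_3&x_0+\mathbf ix_1\end{pmatrix}
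$$

is a homomorphism of real algebras, with $\det\tau(a)=|a|^2$. For a right $\mathbb H$-linear map $\eta(q)=\sum a_lq_l$, let $\tau(\eta)$ be the $2\times 2n$ matrix $(\tau(a_0),\dots,\tau(a_{n-1}))$, and put

$$
\eta^\alpha=\sum_j\tau(\eta)_{\alpha j}\,\omega^j,\qquad e(\eta)=\eta^0\wedge\eta^1 .
$$

Nonnegative combinations of products $e(\eta_1)\wedge\dots\wedge e(\eta_p)$ are called *strongly positive*. A current of even degree is *positive* if it is nonnegative on test forms with strongly positive values. An upper semicontinuous function is *plurisubharmonic* (psh) if it is subharmonic, or $-\infty$, on each right quaternionic line $\lambda\mapsto q+h\lambda$.

### The theorems

**Theorem A.** *Let $T$ be a closed positive $2p$-current on $\Omega$, for instance $T=1$. Let $u_1,\dots,u_k$ be locally bounded psh functions on $\Omega$, with $k+p\le n$.*

1. *The recursion*
$$
\Delta u_1\wedge\dots\wedge\Delta u_k\wedge T:=\Delta\big(u_1\,\Delta u_2\wedge\dots\wedge\Delta u_k\wedge T\big)
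$$
*defines a closed positive current with measure coefficients, symmetric in $u_1,\dots,u_k$.*

2. *If, for each $i$, psh functions $u_i^j$ decrease pointwise to $u_i$ as $j\to\infty$, then*
$$
\Delta u_1^j\wedge\dots\wedge\Delta u_k^j\wedge T\longrightarrow\Delta u_1\wedge\dots\wedge\Delta u_k\wedge T\quad\text{weakly.}
$$

Part 2 with $T=1$ is the convergence theorem [WW, Theorem 3.1]. We also prove the other principal result of that paper, [WW, Theorem 5.1]. For a continuous psh function $\varphi:\Omega\to\mathbb R$ and $r\in\mathbb R$, put

$$
B_\varphi(r)=\{\varphi<r\},\qquad \varphi_r=\max(\varphi,r),\qquad
\mu_{\varphi,r}=(\Delta\varphi_r)^n-\mathbf 1_{\Omega\setminus B_\varphi(r)}(\Delta\varphi)^n .
$$

**Theorem B (Lelong–Jensen formula).** *The measure $\mu_{\varphi,r}$ is nonnegative and is carried by $\{\varphi=r\}$. If $B_\varphi(r)\Subset\Omega$, then for every locally bounded psh function $V$,*

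$$
\mu_{\varphi,r}(V)-\int_{B_\varphi(r)}V(\Delta\varphi)^n
=\int_{B_\varphi(r)}(r-\varphi)\,\Delta V\wedge(\Delta\varphi)^{n-1}
=\int_{-\infty}^r dt\int_{B_\varphi(t)}\Delta V\wedge(\Delta\varphi)^{n-1}.
$$

The condition $B_\varphi(r)\Subset\Omega$ is used tacitly in [WW] and cannot be dropped. On the unit ball, with $\varphi=V=|q|^2$ and $r=2$, the first expression is negative and the other two are positive. The pseudoconvexity of $\Omega$ assumed in [WW] is not needed.

### Earlier proofs

The complex version of Theorem A is due to Bedford and Taylor [BT]. The standard short proof is Demailly's [D]. It modifies the functions near the boundary of a ball and argues by induction on $k$. Weak limits are extracted using the Chern–Levine–Nirenberg inequality. They are bounded above by a semicontinuity lemma for measures, and their masses are bounded below by iterated regularization and integration by parts.

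In the quaternionic case, Alesker [A] treated continuous functions and locally uniform convergence. Wan and Wang [WW] proved the convergence theorem by an induction of the same two-sided kind, followed by a diagonal argument. Their preliminaries on positivity use diagonalization of hyperhermitian matrices, invariance of $\Delta$ under $GL_n(\mathbb H)$, an irreducibility argument, and a criterion for positivity by restriction to subspaces. Liu and Wang [LW] extend the theorem to $m$-subharmonic functions after developing capacity and quasicontinuity. Recent work such as [GTV] quotes the local theory. I know of no simpler proof of the quaternionic theorem.

The complex version of Theorem B is due to Demailly; see [D]. The proof in [WW] computes $\mu_{\varphi,r}$ on a smooth level set, applies the theorems of Stokes and Sard, and then approximates both $\varphi$ and $V$.

### What is new, and what is borrowed

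The contribution is the proofs, not the statements.

The guiding idea is due to Boucksom and Jonsson [BJ]. On compact non-Archimedean spaces, they write a Monge–Ampère integral as a difference of two increasing energies and extend each by monotonicity. Cegrell [C] used related monotonicity to pass from the Bedford–Taylor theory to unbounded functions. We show that, combined with a smooth form of the classical gluing on a ball, this idea proves the local theorem for bounded functions from scratch. The simplifications are these.

- Convergence rests on one integration by parts, with smooth potentials and no boundary term, and on the finite subcover argument of Dini's lemma. It needs no induction on $k$, Chern–Levine–Nirenberg inequality, weak compactness, semicontinuity lemma for measures, diagonal sequence or capacity.
- The linear algebra reduces to Gaussian elimination and the fact that a nonnegative real quadratic form is a sum of squares.
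- Theorem B follows from identity (7) below, without surface integrals, Sard's theorem or a separate approximation of $\varphi$.

We use no result from the papers cited, only textbook facts about measures, distributions and subharmonic functions.

## 2. Preliminaries

**Psh functions.** Convex functions are psh. By Jensen's inequality on each line, $M(u,v)$ is psh whenever $u,v$ are real-valued psh functions and $M:\mathbb R^2\to\mathbb R$ is convex and nondecreasing in each variable.

A locally bounded psh function $u$ is subharmonic in $\mathbb R^{4n}$, as one sees by averaging the submean inequality over the lines through a point. Its standard radial mollifications $u_\varepsilon$ therefore decrease to $u$ as $\varepsilon\downarrow0$. They are smooth, and they are psh because they are averages of translates of $u$.

**Integration by parts.** The $\nabla_{j\alpha}$ are commuting derivations. Hence $d_0^2=d_1^2=d_0d_1+d_1d_0=0$, and each $d_\alpha$ obeys the graded Leibniz rule. If $w$ is a smooth function and $R$ a closed current, it follows that $\Delta w\wedge R=\Delta(wR)$, and that this current is closed. Moving the two constant-coefficient derivatives onto a test form $\psi$ gives

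$$
\int\Delta w\wedge R\wedge\psi=\int w\,R\wedge\Delta\psi. \tag{1}
$$

**Positivity.** The facts in the next lemma are known [WW]. The average used in part (c) is the usual projection onto hyperhermitian forms; compare [AV].

**Lemma.**

(a) *A product $e(\eta_1)\wedge\dots\wedge e(\eta_p)$ vanishes if the $\eta_i$ are linearly dependent over $\mathbb H$. For $p=n$ it is a nonnegative multiple of $\mathrm{vol}$.*

(b) *These products span $\wedge^{2p}\mathbb C^{2n}$ over $\mathbb C$.*

(c) *If $v$ is smooth and psh, then $\Delta v$ is strongly positive at each point.*

*Proof.* (a) Since $\tau(a\eta)=\tau(a)\tau(\eta)$ for $a\in\mathbb H$, we have

$$
e(a\eta)=|a|^2e(\eta),\qquad e(\eta)\wedge e(\eta'+a\eta)=e(\eta)\wedge e(\eta').
$$

Also, 2-forms commute. So elementary row operations on $\eta_1,\dots,\eta_p$ multiply the product by positive numbers. Gaussian elimination turns dependent rows into a system with a zero row. It turns $n$ independent rows into the coordinate functions, whose product is $\mathrm{vol}$.

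(b) Every real linear form on $\mathbb H^n$ can be written $\ell=\operatorname{Re}\eta$. The definitions give $\nabla_{j\alpha}\ell=\tau(\eta)_{\alpha j}$, that is, $d_\alpha\ell=\eta^\alpha$. Hence

$$
\Delta(\ell^2)=2\,d_0\ell\wedge d_1\ell=2e(\eta). \tag{2}
$$

Squares span the quadratic forms, so the complex span of the $e(\eta)$ contains $\Delta Q$ for every complex-valued quadratic form $Q$. The $4n$ operators $\nabla_{j\alpha}$ are linearly independent. If $z^{j\alpha}$ are the complex-valued linear forms dual to them, then $\Delta(z^{i0}z^{j1})=\omega^i\wedge\omega^j$. This proves the case $p=1$, and taking products gives the rest.

(c) Let $Q$ be the quadratic Taylor term of $v$ at $q$, so that $\Delta v(q)=\Delta Q$. Put

$$
\widetilde Q(h)=Q(h)+Q(h\mathbf i)+Q(h\mathbf j)+Q(h\mathbf k).
$$

This is half the Laplacian of $\lambda\mapsto v(q+h\lambda)$ at $0$, so $\widetilde Q\ge0$. Thus $\widetilde Q$ is a sum of squares of real linear forms, and $\Delta\widetilde Q$ is strongly positive by (2).

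Finally, $\Delta\widetilde Q=4\Delta Q$. By linearity it suffices to check this for $Q=(\operatorname{Re}\eta)^2$. In that case it follows from (2), because $\operatorname{Re}\eta(ha)=\operatorname{Re}(a\eta(h))$ and $e(a\eta)=e(\eta)$ when $|a|=1$. ∎

By (a), the current $1$ is positive, and it makes no difference whether the $\eta_i$ are required to be independent, as they are in [WW]. We record three further consequences.

- **(P1)** By (b) and a partition of unity, every test form of even degree is a finite complex linear combination of forms $\chi\Theta$. Here $\Theta$ is constant and strongly positive, and $\chi$ is a real test function supported in an open ball $B\Subset\Omega$.
- **(P2)** Suppose a linear functional $R$ on test forms is nonnegative on the strongly positive ones. Then each map $\chi\mapsto R(\chi\Theta)$ is a positive Radon measure, by the Riesz theorem. So $R$ is a current with measure coefficients.
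- **(P3)** If $R$ is a closed positive current, so is $R\wedge\Theta$. By (c), so is $\Delta v\wedge R$ for every smooth psh $v$.

## 3. Proof of Theorem A

### Step 1. A difference of two increasing functionals

Fix a test form $\chi\Theta$ of degree $2(n-k-p)$ and a ball $B$ as in (P1), and fix $N>0$. Put $S=T\wedge\Theta$. Let $\mathcal V$ be the set of tuples $v=(v_1,\dots,v_k)$ of functions that are smooth and psh near $\overline B$ and satisfy $|v_i|\le N$ on $\overline B$. Inequalities between tuples are meant componentwise on $\overline B$, and a constant also denotes the corresponding constant tuple.

**Claim.** *There are functionals $P_0,P_1:\mathcal V\to\mathbb R$ such that*

$$
\int\chi\,\Delta v_1\wedge\dots\wedge\Delta v_k\wedge S=P_1(v)-P_0(v). \tag{3}
$$

*Each $P_s$ is increasing, meaning that $v\le v'$ implies $P_s(v)\le P_s(v')$. If $v<N$, then $P_s(v+c)\to P_s(v)$ as the constant $c$ decreases to $0$.*

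*Proof.* Let $B$ have centre $b$ and radius $r$, and put

$$
\rho(q)=N+2+A\,(|q-b|^2-r^2).
$$

Take $A>0$ so large that $\rho+\chi$ is convex and $\rho\le-N-2$ on $\operatorname{supp}\chi$. Choose a smooth convex function $\theta$ with $\theta(t)=\max(t,0)$ for $|t|\ge1$, and form the regularized maximum

$$
\hat v_i=\rho+\theta(v_i-\rho).
$$

Since $0\le\theta'\le1$, the convex function $y+\theta(x-y)$ is nondecreasing in both variables. So $\hat v_i$ is smooth and psh, and it increases with $v_i$. It equals $v_i$ near $\operatorname{supp}\chi$ and equals $\rho$ near $\partial B$. For $s=0,1$ define

$$
P_s(v)=\int_B(\rho+s\chi)\,\Delta\hat v_1\wedge\dots\wedge\Delta\hat v_k\wedge S .
$$

Then (3) holds. By (P2), the coefficients of $S$ are finite measures on $B$. So $P_s$ is finite, and $P_s(v+c)\to P_s(v)$ by uniform convergence of the smooth factors.

To see that $P_s$ is increasing, raise one entry at a time. If $v_i$ is replaced by $v_i'\ge v_i$, then $f=\hat v_i'-\hat v_i$ is a nonnegative test function on $B$. Let $R=\bigwedge_{l\ne i}\Delta\hat v_l\wedge S$. By (1) and (P3), the change in $P_s$ is

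$$
\int_B(\rho+s\chi)\,\Delta f\wedge R=\int_B f\,\Delta(\rho+s\chi)\wedge R\ \ge\ 0. \qquad ∎
$$

### Step 2. Monotone extension

Let $P$ be $P_0$ or $P_1$. For a tuple $u$ of upper semicontinuous functions on $\overline B$ with $-N<u<N$, define

$$
P^*(u)=\inf\{P(v):\ v\in\mathcal V,\ v>u\}.
$$

The functional $P^*$ is increasing, and it is finite because $P(-N)\le P^*(u)\le P(N)$. If also $u\in\mathcal V$, then $P(u)\le P^*(u)\le P(u+c)$ for small $c>0$, so $P^*(u)=P(u)$. Moreover, for tuples in the domain of $P^*$,

$$
u^j\downarrow u\quad\Longrightarrow\quad P^*(u^j)\downarrow P^*(u). \tag{4}
$$

Indeed, let $v\in\mathcal V$ with $v>u$. The relatively open sets $\bigcap_i\{u_i^j<v_i\}$ increase with $j$ and cover the compact set $\overline B$. So $u^j<v$ for large $j$, and

$$
P^*(u)\le\lim_jP^*(u^j)\le P(v).
$$

Taking the infimum over $v$ proves (4).

Now let $u=(u_1,\dots,u_k)$ be locally bounded and psh on $\Omega$. Take any $N$ with $|u_i|\le N-1$ near $\overline B$. Applying (3) and (4) to the mollifications $u_{i,\varepsilon}\downarrow u_i$ gives

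$$
\lim_{\varepsilon\downarrow0}\int\Delta u_{1,\varepsilon}\wedge\dots\wedge\Delta u_{k,\varepsilon}\wedge T\wedge\chi\Theta=P_1^*(u)-P_0^*(u). \tag{5}
$$

By (P1), the limit

$$
W_k(u)=\lim_{\varepsilon\downarrow0}\ \Delta u_{1,\varepsilon}\wedge\dots\wedge\Delta u_{k,\varepsilon}\wedge T
$$

therefore exists on every test form. It is closed, positive and symmetric in the $u_i$, since the approximants are. By (P2), it is a current with measure coefficients. By its definition, $W_k$ commutes with restriction to open subsets and is the ordinary product when $u$ is smooth.

Suppose that psh tuples $u^j$ decrease to $u$. Since $u\le u^j\le u^1$ and $u^1$ is locally bounded above, a single $N$ serves in (5) for $u$ and all the $u^j$. Then (4), (5) and (P1) give

$$
W_k(u^j)\longrightarrow W_k(u)\quad\text{weakly.} \tag{6}
$$

### Step 3. The recursion

It remains to check that $W_k$ satisfies the recursion in the statement. Write $u=(u_1,u')$ and $W_0=T$. Fix a test form $\psi$ and work on a relatively compact neighbourhood of its support. For small $\delta,\varepsilon>0$, formula (1) reads

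$$
\int W_k(u_{1,\delta},u'_\varepsilon)\wedge\psi=\int u_{1,\delta}\,W_{k-1}(u'_\varepsilon)\wedge\Delta\psi .
$$

First let $\varepsilon\downarrow0$, using (6) on both sides. Then let $\delta\downarrow0$, using (6) on the left and dominated convergence on the right. We obtain

$$
W_k(u)=\Delta\big(u_1W_{k-1}(u')\big).
$$

So the recursion is well defined and produces $W_k(u)$. This proves part 1, and (6) is part 2. ∎

Positive measures that converge as distributions also converge against continuous compactly supported functions. By (P2) and part (b) of the Lemma, the convergence in Theorem A therefore holds against all continuous compactly supported forms.

## 4. Proof of Theorem B

By locality, $(\Delta\varphi_r)^n$ vanishes on the open set $\{\varphi<r\}$ and equals $(\Delta\varphi)^n$ on the open set $\{\varphi>r\}$. So $\mu_{\varphi,r}$ is carried by $\{\varphi=r\}$.

For $c>0$, the function $\max(\varphi+c,r)$ equals $\varphi+c$ on a neighbourhood of $\{\varphi\ge r\}$. Its Monge–Ampère measure is thus at least $\mathbf 1_{\{\varphi\ge r\}}(\Delta\varphi)^n$. Letting $c\downarrow0$ and using Theorem A gives $\mu_{\varphi,r}\ge0$.

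Put $g=\varphi_r-\varphi=\max(r-\varphi,0)$ and $S_i=(\Delta\varphi_r)^i\wedge(\Delta\varphi)^{n-1-i}$. By symmetry and the recursion,

$$
(\Delta\varphi_r)^n-(\Delta\varphi)^n=\sum_{i=0}^{n-1}\big(\Delta\varphi_r\wedge S_i-\Delta\varphi\wedge S_i\big)=\sum_{i=0}^{n-1}\Delta(gS_i).
$$

For $i\ge1$ the current $S_i$ vanishes on the open set $B_\varphi(r)$, where $\varphi_r$ is constant. The function $g$ vanishes off this set, so $gS_i=0$. Hence

$$
\mu_{\varphi,r}-\mathbf 1_{B_\varphi(r)}(\Delta\varphi)^n=(\Delta\varphi_r)^n-(\Delta\varphi)^n=\Delta\big(g\,(\Delta\varphi)^{n-1}\big). \tag{7}
$$

Now assume $B_\varphi(r)\Subset\Omega$, so that $g$ is continuous with compact support. We may then test (7) against any function that is smooth near $\operatorname{supp}g$. Testing against $V_\varepsilon$ gives

$$
\mu_{\varphi,r}(V_\varepsilon)-\int_{B_\varphi(r)}V_\varepsilon\,(\Delta\varphi)^n=\int g\,\Delta V_\varepsilon\wedge(\Delta\varphi)^{n-1}.
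$$

Let $\varepsilon\downarrow0$, using dominated convergence on the left and Theorem A on the right. This proves the first equality. The second follows from Tonelli's theorem, because $g=\int_{-\infty}^r\mathbf 1_{B_\varphi(t)}\,dt$. ∎
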